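\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Perv}{\mathsf{Perv}}
\DeclareMathOperator{\codim}{codim}
\newcommand{\D}{\mathsf{D}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Tbb}{\mathbb{T}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Fbb}{\mathbb{F}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\real}{\mathsf{real}}
\newcommand{\cl}[1]{\overline{\{#1\}}}
\newcommand{\pD}[2]{{}^{#1}\mathsf{D}^{#2}}
\newcommand{\pt}[2]{{}^{#1}\tau^{#2}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
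\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Hearts for constructible sheaves: \\ perversities and derived equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The constructible derived category of an algebraic variety is the bounded derived category of the heart of the middle perversity (Beilinson) and of the zero perversity (Nori, Barrett). We show that the same holds for every perversity, including those which vary from point to point. With coefficients in $\Fbb_\ell$ we obtain versions of this result for excellent schemes, and over an excellent regular ring we determine exactly which of Gabber's $t$-structures induce derived equivalences.
\end{abstract}
\maketitle

\section{Introduction}
A $t$-structure cuts an abelian category, its heart, out of a triangulated category, and one would like to know whether the heart remembers its surroundings. Since \cite{BBD} this question has had a precise form. There is a \textit{realisation functor} from the bounded derived category of the heart to the ambient category, and one asks whether it is an equivalence. If so, morphisms of higher degree are Yoneda extensions, and every object can be written as a complex over the heart. General criteria exist (\cite{BBD,CHZ}), but they call for a large supply of objects in the heart, which is usually hard to come by.

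On a scheme, many $t$-structures come from a filtration by specialisation-closed subsets, that is, from a monotone integer-valued function on the points. For a commutative noetherian ring $R$, such filtrations classify the compactly generated $t$-structures of $\D(R)$ (\cite{AJS}). Pavon and Vit\'oria proved that the intermediate ones which restrict to $\D^b(\mathsf{mod}(R))$ all induce derived equivalences (\cite[Theorem 6.16]{PV}). If $R$ has a dualising complex, these are given by the functions which grow by at most one along each immediate specialisation. We refer to \cite{HNS,HM} for later developments.

We take up the same question in the place where it first arose: the constructible derived category $\D^b_c(X)$ of a variety $X$. Here a \textit{perversity} is a monotone function on the points of $X$ which grows by at most two along each immediate specialisation. Beilinson proved in 1987 that the middle perversity induces a derived equivalence, and left open the case of the other perversities (\cite{Bei}). Nori settled the zero perversity, whose heart consists of the constructible sheaves, for complex varieties (\cite{Nor}), and Barrett extended this to $\ell$-adic sheaves in any characteristic (\cite{Bar}). The top perversity follows by duality. To our knowledge, these three are the only cases in which the answer was known for all varieties. In dimension $n$ there are, up to shift, $3^n$ perversities which depend only on the dimension of a point, and many more which do not. We settle all of them.
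\vspace{0.2cm}

\noindent\textbf{Theorem.} \textit{(Theorem \ref{main}) The realisation functor
\[\D^b(\Perv_p(X))\longrightarrow \D^b_c(X,\Lambda)\]
is an equivalence for every perversity $p$ in each of the following cases:
\begin{enumerate}
\item $X$ is a complex variety with its classical topology, and $\Lambda$ is any field;
\item $X$ is a variety over an algebraically closed field in which the prime $\ell$ is invertible, and $\Lambda$ is a finite extension of $\Fbb_\ell$ or of $\mathbb{Q}_\ell$;
\item $X$ is a finite-dimensional excellent noetherian $\Zbb[1/\ell]$-scheme with a dimension function, any two points of $X$ lie in a common affine open subset, and $\Lambda=\Fbb_\ell$.
\end{enumerate}
In (3), the condition on pairs of points can be dropped if $p$ depends only on the dimension function.}
\vspace{0.2cm}

Case (3) includes quasi-projective schemes over $\Zbb[1/\ell]$ and spectra of excellent local $\Zbb[1/\ell]$-algebras. In this generality we are not aware of an earlier proof even for the middle perversity.

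Beilinson's argument relies on the $t$-exactness of nearby cycles and of both direct images along affine open immersions, and these properties fail for a general perversity. We do not use his theorem, but start from the theorem of Nori and Barrett. We attach to two points $x$ and $y$ a number $e(x,y)$, independent of any perversity. It measures how much of the cohomology at $y$ of the Verdier dual of a sheaf can be killed by covering that sheaf at $x$. The main observation is that this number is \textit{symmetric} in $x$ and $y$, which turns an obvious estimate at $y$ into a useful one at $x$. The method applies to a larger class of $t$-structures, due to Gabber (\cite{Gab}), for which the inequalities defining a perversity are only required generically. For these \textit{weak perversities} it gives a necessary and sufficient condition.
\vspace{0.2cm}

\noindent\textbf{Theorem.} \textit{(Theorem \ref{criterion} and Corollary \ref{regular}) Let $X$ be as above, and let $p$ be a weak perversity with dual $p^*$. Then $p$ induces a derived equivalence if and only if
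\[p(x)+p^*(y)+e(x,y)\geq 0\quad\text{for all $x$ and $y$ in $X$.}\]
In case (3), if $X$ is regular and connected with generic point $\eta$, this happens if and only if}
\[p(\eta)\leq p(x)\leq p(\eta)+2\codim(x)\quad\textit{for all $x$ in $X$.}\]

The idea of testing for a derived equivalence with objects attached to single points has a counterpart in the explicit silting objects of \cite{HNS}. Throughout, constructibility refers to all algebraic stratifications at once. For a fixed stratification the results fail, as one sees from $\mathbb{P}^1$ with a single stratum. The different problem of a fixed triangulation is studied in \cite{Pol}.
\vspace{0.2cm}

\noindent\textbf{Structure of the paper.} Section 2 contains two general facts on $t$-structures. In Section 3 we fix the categories of sheaves and construct the perverse $t$-structures. In Section 4 we define $e(x,y)$, prove that it is symmetric (Proposition \ref{symmetry}) and bound it from below (Proposition \ref{two points}). In Section 5 we prove the criterion, deduce the main theorem, and give examples on the role of the hypotheses.
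\vspace{0.2cm}

\noindent\textbf{Notation and conventions.} A variety is a separated scheme of finite type over a field, not necessarily irreducible. Points are points of the scheme, and subschemes are given the reduced structure. A point $z$ is a \textbf{generalisation} of $x$ if $x$ lies in $\cl{z}$. A $t$-structure is written as $\Tbb=(\Tbb^{\leq0},\Tbb^{\geq0})$, with $\Tbb^{\leq n}=\Tbb^{\leq0}[-n]$ and $\Tbb^{\geq n}=\Tbb^{\geq0}[-n]$. On categories of sheaves, the symbols $H^i$, $\tau^{\leq i}$ and $\D^{\leq i}$ without further decoration refer to the standard $t$-structure.

\section{Preliminaries: $t$-structures and derived equivalences}

Let $\Dcal$ be a full triangulated subcategory of the bounded below derived category of a Grothendieck category, and let $\Tbb$ be a bounded $t$-structure on $\Dcal$ with heart $\Hcal$. By \cite[\S3.1]{BBD}, the inclusion of $\Hcal$ extends to a $t$-exact triangle functor $\real\colon\D^b(\Hcal)\to\Dcal$.

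\begin{dfn}
We say that $\Tbb$ \textbf{induces a derived equivalence} if $\real$ is an equivalence.
\end{dfn}

We will use the following form of the usual effaceability criterion.

\begin{prop}\label{efface}
The $t$-structure $\Tbb$ induces a derived equivalence if and only if every object $F$ of $\Dcal$ fits in a triangle $M\to F\to C\to M[1]$ with $M$ in $\Tbb^{\geq0}$ and $C$ in $\Tbb^{\leq-1}$.
\end{prop}
\begin{proof}
If $F$ is the realisation of a complex over $\Hcal$, the brutal truncations of that complex give such a triangle. For the converse, by the dual of \cite[Proposition 3.1.16]{BBD} (see also \cite[Lemma 1.4]{Bei}), it suffices to show that each morphism $f\colon A\to B[n]$, with $A$ and $B$ in $\Hcal$ and $n\geq1$, vanishes after composition with an epimorphism of $\Hcal$ onto $A$. Complete $f$ to a triangle $B[n-1]\to F\to A\to B[n]$. Then $F$ lies in $\Tbb^{\leq0}$ and $H^0_\Tbb(F)\to A$ is an epimorphism. Take a triangle for $F$ as in the statement. Since $F$ and $C[-1]$ lie in $\Tbb^{\leq0}$, so does $M$, and hence $M$ lies in $\Hcal$. As $H^0_\Tbb(C)=0$, the composite $M\to F\to A$ is an epimorphism, and its composite with $f$ is zero.
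\end{proof}

The next statement is a variant of the classical ghost lemma (\cite{Kel}). In it, $H^i$ and $\tau^{\leq i}$ refer to $\Tbb$.

\begin{lemma}\label{ghost}
Let $a\leq b$ be integers, let $k=b-a+1$, and let $f_s\colon E_{s-1}\to E_s$, for $1\leq s\leq k$, be morphisms between objects of $\Tbb^{\geq a}\cap\Tbb^{\leq b}$. Let $G$ be an object such that $\Hom_\Dcal(I[-i],G)=0$ whenever $I$ is the image of some $H^i(f_s)$. Then $gf_k\cdots f_1=0$ for every $g\colon E_k\to G$.
\end{lemma}
\begin{proof}
Write $g_s\colon E_s\to G$ for the composite $gf_k\cdots f_{s+1}$. We show by induction on $j$ that $g_{k-j}$ vanishes on $\tau^{\leq a+j-1}E_{k-j}$. The case $j=0$ is trivial, and the case $j=k$ is the assertion. Put $s=k-j$ and $i=a+j$, and suppose that $g_s$ vanishes on $\tau^{\leq i-1}E_s$. Then its restriction to $\tau^{\leq i}E_s$ factors through $H^i(E_s)[-i]$. The restriction of $g_{s-1}$ to $\tau^{\leq i}E_{s-1}$ is therefore a composite
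\[\tau^{\leq i}E_{s-1}\longrightarrow H^i(E_{s-1})[-i]\xrightarrow{H^i(f_s)[-i]}H^i(E_s)[-i]\longrightarrow G,\]
which is zero by the assumption on $G$.
\end{proof}

\section{Preliminaries: constructible sheaves}

\subsection{Supports and duality}\label{settings}
From now on we work in one of the following three settings.
\begin{itemize}
\item[(B)] $X$ is a complex variety, $\Lambda$ is a field, and sheaves are taken in the classical topology.
\item[(L)] $X$ is a variety over an algebraically closed field in which $\ell$ is invertible, and we consider \'etale or $\ell$-adic sheaves with coefficients in a finite extension $\Lambda$ of $\Fbb_\ell$ or of $\mathbb{Q}_\ell$.
\item[(A)] $X$ is an excellent noetherian $\Zbb[1/\ell]$-scheme of finite Krull dimension, with a dimension function $\delta\colon X\to\Zbb$ in the sense of \cite[Exp.~XIV]{ILO}, and we consider \'etale sheaves with coefficients in $\Lambda=\Fbb_\ell$.
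\end{itemize}
In (B) and (L) we put $\delta(x)=\dim\cl{x}$. In all cases $\delta$ is bounded and drops by one along an immediate specialisation. We write $\D(X)$ for the bounded derived category of complexes with (algebraically) constructible cohomology. It is a category of the kind considered in Section 2; for $\ell$-adic coefficients see \cite{BS}. A \textbf{sheaf} will always mean an object of its standard heart. A complex is \textbf{lisse} if its cohomology sheaves are lisse, which in (B) means locally constant.

A sheaf \textbf{vanishes at} a point $x$ if it is zero on a dense open subset of $\cl{x}$. In the \'etale settings this means that the geometric stalk at $x$ is zero. The points at which a given sheaf vanishes form a constructible subset of $X$, and the sheaves which vanish at a given point form a Serre subcategory. A morphism of sheaves is \textbf{zero at $x$} (respectively, \textbf{surjective at $x$}) if its image (respectively, its cokernel) vanishes at $x$.

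We use the following standard facts. See \cite{Ach} for (B), \cite{BBD,Del} for (L), and Gabber's finiteness, purity and duality theorems \cite[Exp.~XIII, XVI, XVII]{ILO} for (A).
\begin{itemize}
\item[(a)] If $j\colon V\to X$ is an open immersion with closed complement $i\colon Z\to X$, then $\D(X)$ is a recollement of $\D(Z)$ and $\D(V)$ via the usual functors. The functor $i^!$ is left $t$-exact.
\item[(b)] There is a dualising complex $\omega_X$ in $\D(X)$. The functor $\DD=R\mathcal{H}om(-,\omega_X)$ is a duality of $\D(X)$ which commutes with $j^*$, exchanges $i^*$ with $i^!$, and exchanges $j_!$ with $Rj_*$.
\item[(c)] Every object of $\D(X)$ is lisse on a dense regular open subscheme. If $V$ is regular and connected with generic point $\eta$, then $\omega_V\cong\Lambda(\delta(\eta))[2\delta(\eta)]$. So, for $F$ lisse on $V$, the complex $\DD F$ is lisse and $H^{n}(\DD F)$ is a twist of the dual of $H^{-n-2\delta(\eta)}(F)$.
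\end{itemize}
From (b) we get the \textbf{transposition} isomorphism, natural in both variables,
\begin{equation}\label{transpose}
\Hom(F,\DD G[n])\cong\Hom(F\otimes G,\omega_X[n])\cong\Hom(G,\DD F[n]).
\end{equation}

\begin{lemma}\label{dual bound}
If $F$ lies in $\D^{\geq m}(X)$, then $H^{-r}(\DD F)$ vanishes at $x$ whenever $r<m+2\delta(x)$. Moreover, there is a finite interval of degrees which contains the cohomology of $\DD N$ for every sheaf $N$.
\end{lemma}
\begin{proof}
Let $h\colon V\to X$ be the inclusion of a dense regular open subset of $\cl{x}$ such that $h^!F$ is lisse. Then $h^!F$ lies in $\D^{\geq m}(V)$, so $h^*\DD F\cong\DD h^!F$ lies in $\D^{\leq-m-2\delta(x)}(V)$ by (c). This proves the first claim. As $\delta$ is bounded, it also gives the upper bound in the second. For the lower bound, if $\omega_X$ lies in $\D^{\geq a}(X)$ then so does $R\mathcal{H}om(N,\omega_X)$.
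\end{proof}

The following result is the starting point of our proofs.

\begin{thm}[\cite{Nor,Bar}]\label{Nori}
For every $F$ in $\D(X)$ and every integer $n$, there are a sheaf $N$ and a morphism $N[-n]\to F$ which is surjective on $H^n$.
\end{thm}
\begin{proof}
By \cite[Theorem 3]{Nor} in setting (B), and by the main theorem of \cite{Bar} for $\ell$-adic coefficients, the standard $t$-structure of $\D(X)$ induces a derived equivalence. Thus $F$ is represented by a bounded complex of constructible sheaves, and we take for $N$ its cocycles in degree $n$.

For \'etale sheaves with finite coefficients the statement is elementary. For $g\colon V\to X$ \'etale with $V$ affine, write $\Lambda_V=g_!\Lambda$. The sheaf $H^n(F)$ is associated with the presheaf $V\mapsto\Hom(\Lambda_V[-n],F)$, so it is the sum of the images of the corresponding maps $\Lambda_V\to H^n(F)$. Finitely many of them suffice, because constructible sheaves are noetherian objects.
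\end{proof}

\subsection{Perverse $t$-structures}

\begin{dfn}
A bounded function $p\colon X\to\Zbb$ is a \textbf{perversity} if, for every point $x$, we have
\begin{equation}\label{perv ineq}
0\leq p(y)-p(x)\leq 2(\delta(x)-\delta(y))
\end{equation}
for all $y$ in $\cl{x}$. It is a \textbf{weak perversity} if, for every $x$, this holds for all $y$ in some dense open subset of $\cl{x}$. A perversity is \textbf{dimensional} if $p=\bar p\circ\delta$ for a function $\bar p\colon\Zbb\to\Zbb$ with $0\leq\bar p(n)-\bar p(n+1)\leq2$ for all $n$. The \textbf{dual} of $p$ is $p^*=-2\delta-p$.
\end{dfn}

Condition \eqref{perv ineq} says that $p(y)\geq p(x)$ and $p^*(y)\geq p^*(x)$, so each of these notions is self-dual. For a perversity, the sets $\{p\geq n\}$ form an sp-filtration in the sense of \cite{AJS,PV}. The dimensional perversities are those of \cite[\S2.2]{BBD}, the middle one being $p=-\delta$. Weak perversities are considered in \cite{Gab}.

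\begin{lemma}\label{compact}
Let $p$ be a weak perversity and $m$ an integer. Every cover of the set $\{p\leq m\}$ by constructible subsets of $X$ has a finite subcover.
\end{lemma}
\begin{proof}
Together with a point $x$, the set $\{p>m\}$ contains a dense open subset of $\cl{x}$. It is therefore open in the constructible topology of $X$, and this topology is compact.
\end{proof}

For a weak perversity $p$, we define
\[\pD{p}{\leq0}=\{F\in\D(X)\colon H^n(F)\text{ vanishes at }x\text{ whenever }n>p(x)\}\qquad\text{and}\qquad\pD{p}{\geq0}=\DD(\pD{p^*}{\leq0}).\]
The next result is known (\cite{BBD,Gab}). We include the short proof in order to cover all three settings.

\begin{prop}
The pair $(\pD{p}{\leq0},\pD{p}{\geq0})$ is a bounded $t$-structure on $\D(X)$.
\end{prop}
\begin{proof}
Closure under the appropriate shifts is clear, and boundedness holds because $p$ and $p^*$ are bounded. For the remaining axioms we use noetherian induction. Given $F$ and $G$ in $\D(X)$, choose a connected regular open subscheme $j\colon V\to X$, with generic point $\eta$, such that $F$ and $G$ are lisse on $V$ and \eqref{perv ineq} holds for $x=\eta$ and all $y$ in $V$. Let $i\colon Z\to X$ be its complement. By (b), a complex lies in $\pD{p}{\leq0}$ if and only if its images under $j^*$ and $i^*$ do, and it lies in $\pD{p}{\geq0}$ if and only if its images under $j^*$ and $i^!$ do. By (c), a lisse complex on $V$ lies in $\pD{p}{\leq0}$ (respectively, in $\pD{p}{\geq0}$) if and only if it lies in $\D^{\leq p(\eta)}$ (respectively, in $\D^{\geq p(\eta)}$).

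If $F$ lies in $\pD{p}{\leq0}$ and $G$ in $\pD{p}{\geq1}$, then $\Hom(j^*F,j^*G)=0$, and $\Hom(i^*F,i^!G)=0$ by induction. Hence $\Hom(F,G)=0$. For an arbitrary $F$, let $F'$ be the fibre of $F\to Rj_*\tau^{>p(\eta)}j^*F$. Let $A$ be the fibre of $F'\to i_*\pt{p}{\geq1}i^*F'$, where the truncation on $Z$ exists by induction, and let $B$ be the cone of $A\to F$. As in \cite[1.4.10]{BBD}, we have
\[j^*A\cong\tau^{\leq p(\eta)}j^*F,\quad i^*A\cong\pt{p}{\leq0}i^*F',\quad j^*B\cong\tau^{>p(\eta)}j^*F,\quad i^!B\cong\pt{p}{\geq1}i^*F'.\]
Thus $A$ lies in $\pD{p}{\leq0}$ and $B$ lies in $\pD{p}{\geq1}$.
\end{proof}

The heart is denoted by $\Perv_p(X)$. We say that $p$ \textbf{induces a derived equivalence} if this $t$-structure does.

\section{Covers of sheaves and duality}

\subsection{A symmetric invariant of two points}\label{sub:symmetry}

\begin{dfn}
Let $x$ be a point of $X$. An \textbf{$x$-cover} of a sheaf $N$ is a morphism of sheaves $N'\to N$ which is surjective at $x$.
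\end{dfn}

A composite of $x$-covers is an $x$-cover. The fibre product of finitely many $x$-covers of $N$ is an $x$-cover of $N$ which factors through each of them.

\begin{lemma}\label{kill}
Let $\xi\colon N\to E$ be a morphism in $\D(X)$, where $N$ is a sheaf. If $H^0(\xi)$ is zero at $x$, then there is an $x$-cover $u\colon N'\to N$ such that $\xi u=0$.
\end{lemma}
\begin{proof}
Let $F$ be the fibre of $\xi$. The map $H^0(F)\to N$ is surjective at $x$. By Theorem \ref{Nori} there are a sheaf $N'$ and a morphism $N'\to F$ which is surjective on $H^0$. Take for $u$ the composite $N'\to F\to N$.
\end{proof}

\begin{dfn}
For points $x$ and $y$ and an integer $r$, consider the following condition.
\begin{itemize}
\item[] $\mathsf{E}_r(x,y)$: every sheaf $N$ has an $x$-cover $u\colon N'\to N$ such that the map $H^{-r}(\DD u)\colon H^{-r}(\DD N)\to H^{-r}(\DD N')$ is zero at $y$.
\end{itemize}
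We write $e(x,y)$ for the least $r$ such that $\mathsf{E}_r(x,y)$ fails, and $e(x,y)=\infty$ if there is no such $r$.
\end{dfn}

By Lemma \ref{dual bound}, the condition $\mathsf{E}_r(x,y)$ holds for $r<2\delta(y)$, with $u$ the identity. In particular $e(x,y)$ is well defined. The two points play very different roles in the definition, and yet they can be exchanged.

\begin{prop}\label{symmetry}
For all points $x$ and $y$ we have $e(x,y)=e(y,x)\geq2\max(\delta(x),\delta(y))$.
\end{prop}
\begin{proof}
In view of the preceding remark, it suffices to show that $\mathsf{E}_r(y,x)$ implies $\mathsf{E}_r(x,y)$. Let $N$ be a sheaf. By Theorem \ref{Nori}, there are a sheaf $Q$ and a morphism $\xi\colon Q\to\DD N[-r]$ which is surjective on $H^0$. Let $\xi^t\colon N\to\DD Q[-r]$ be its transpose under \eqref{transpose}. By $\mathsf{E}_r(y,x)$, there is a $y$-cover $v\colon Q'\to Q$ such that $H^{-r}(\DD v)$ is zero at $x$. Lemma \ref{kill}, applied to $\DD v[-r]\circ\xi^t$, gives an $x$-cover $u\colon N'\to N$ such that the composite
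\[N'\xrightarrow{\ u\ }N\xrightarrow{\ \xi^t\ }\DD Q[-r]\xrightarrow{\DD v[-r]}\DD Q'[-r]\]
is zero. Transposing again, we find that
\[Q'\xrightarrow{\ v\ }Q\xrightarrow{\ \xi\ }\DD N[-r]\xrightarrow{\DD u[-r]}\DD N'[-r]\]
is zero. Since $H^0(\xi v)$ is surjective at $y$, the map $H^{-r}(\DD u)$ is zero at $y$.
\end{proof}

This estimate is all that is needed for dimensional perversities. For general ones we need a sharper bound, and its proof requires some geometry.

\subsection{Common generalisations}\label{sub:geometry}
The first lemma uses the unipotent local systems on $\mathbb{G}_m$ familiar from \cite{Bei2}.

\begin{lemma}\label{logarithm}
In settings (B) and (L), if $x$ does not lie in $\cl{y}$, then $e(x,y)\geq2\delta(y)+2$.
\end{lemma}
\begin{proof}
Choose an affine open subset $j\colon U\to X$ which contains $x$ but not $y$, and let $i\colon Z\to X$ be its complement. Let $N$ be a sheaf and put $G=j^*N$. We claim that there is an $x$-cover $G'\to G$ on $U$ such that
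\begin{equation}\label{boundary}
i^*R^0j_*G'\longrightarrow i^*R^0j_*G\quad\text{is zero.}
\end{equation}
Assume this, and consider the $x$-cover $u\colon j_!G'\to j_!G\to N$. Since $i^!j_!\cong i^*Rj_*[-1]$, the morphism $i^!j_!G'\to i^!j_!G$ is a morphism in $\D^{\geq1}(Z)$ which is zero on $H^1$. It therefore factors through $T=\tau^{\geq2}i^!j_!G'$, and so $i^*\DD u$ factors through $\DD T$. By Lemma \ref{dual bound}, the sheaf $H^{-r}(\DD T)$ vanishes at $y$ for $r<2\delta(y)+2$. This proves the lemma.

To prove the claim, choose generators $t_1,\dots,t_n$ of the coordinate ring of $U$. After adding constants, we may assume that none of them vanishes at $x$. Let $\gamma$ be a generator of the fundamental group of $\mathbb{G}_m$ in setting (B), or a topological generator of its maximal pro-$\ell$ quotient in setting (L). For $a\geq1$, the representation $J_a=\Lambda[\gamma]/(\gamma-1)^a$ defines a lisse sheaf on $\mathbb{G}_m$. Let $\mathcal{J}_a$ be its extension by zero to $\mathbb{A}^1$. The augmentation $J_a\to\Lambda$ induces an $x$-cover
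\[G'=G\otimes t_1^*\mathcal{J}_a\otimes\cdots\otimes t_n^*\mathcal{J}_a\longrightarrow G.\]
We show that it satisfies \eqref{boundary} for large $a$.

Let $X'$ be the closure in $X\times(\mathbb{P}^1)^n$ of the graph of $(t_1,\dots,t_n)$. Then $j=fj'$, where $j'\colon U\to X'$ is an open immersion and $f\colon X'\to X$ is proper. Since $U\to\mathbb{A}^n$ is a closed immersion and $X$ is separated, the graph is closed in $X\times\mathbb{A}^n$. Hence, at each point of $X'\setminus U$, some $t_k$ takes the value $\infty$. It is enough to show that $R^0j'_*G'\to R^0j'_*G$ is zero on $X'\setminus U$. Indeed, it then factors through $j'_!G$, so that $R^0j_*G'\to R^0j_*G$ factors through $R^0f_*j'_!G=j_!G$.

Let $b$ be a closed point of $X'$ with $t_k(b)=\infty$. Let $W_b$ be the stalk at $b$ of the nearby cycle sheaf $R^0\Psi(R^0j'_*G)$ for the function $1/t_k$. This is a representation of the local monodromy group $I$ of $\mathbb{P}^1$ at $\infty$. Nearby cycles are constructible (\cite{Del,Ach}), so we may choose $a>\dim W_b$ for all $b$ and $k$. The map $G'\to G$ factors through $G\otimes t_k^*\mathcal{J}_a$, and the map induced by $G\otimes t_k^*\mathcal{J}_a\to G$ on the stalks of $R^0j'_*$ at $b$ is
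\[(W_b\otimes J_a)^I\longrightarrow W_b^I.\]
An element of the source is an $I$-equivariant map $W_b^\vee\to J_a$. Some element of $I$ acts on $J_a$ as $\gamma$, so the image of this map is an ideal of the local ring $J_a$. It is a proper ideal, as its dimension is less than $a$, and so it is killed by the augmentation. Therefore the displayed map is zero.
\end{proof}

\begin{lemma}\label{Bertini}
In settings (B) and (L), if $x$ and $y$ have a common generalisation, then they have one, $z$, with $\delta(z)\leq\max(\delta(x),\delta(y))+1$.
\end{lemma}
\begin{proof}
Let $Y$ be the closure of a common generalisation of least dimension, and suppose that $\dim Y\geq\max(\delta(x),\delta(y))+2$. By Chow's lemma there is a proper surjection $Y'\to Y$, where $Y'$ is an open subset of an irreducible projective variety $P$ with $\dim P=\dim Y$. Choose points $x'$ and $y'$ which are closed in the fibres over $x$ and $y$. They have the same dimensions as $x$ and $y$, so $S=\cl{x'}\cup\cl{y'}$ has codimension at least two in $P$.

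The hypersurfaces of large degree which contain $S$ define an immersion of $P\setminus S$ into a projective space. By Bertini's theorem (\cite[Th\'eor\`eme 6.3]{Jou}), a general one, $H$, has irreducible intersection with $P\setminus S$. All components of $H\cap P$ have codimension one in $P$, so none lies in $S$, and $H\cap P$ is irreducible. Its generic point lies in $Y'$ and maps to a common generalisation of $x$ and $y$ of dimension less than $\dim Y$, a contradiction.
\end{proof}

In setting (A) we use instead Artin's theorem on joins of Hensel rings (\cite{Art}; see \cite[Lemma III.2.18]{Mil}). It states that if $B$ is a tensor product, over a ring $R$, of finitely many strict henselisations of $R$, then every faithfully flat \'etale $B$-algebra admits a retraction onto $B$. In particular, abelian \'etale sheaves on the spectrum of $B$ have no higher cohomology.

\begin{lemma}\label{joins}
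In setting (A), suppose that $x$ and $y$ lie in a common affine open subset. If $H^{-r}(\omega_X)$ vanishes at every common generalisation of $x$ and $y$, then $\mathsf{E}_r(x,y)$ holds.
\end{lemma}
\begin{proof}
Let $X_{(x)}$ and $X_{(y)}$ be the strict localisations at geometric points $\bar x$ and $\bar y$ over $x$ and $y$, and put $S=X_{(x)}\times_XX_{(y)}$. The image of $S$ in $X$ consists of common generalisations of $x$ and $y$. By Artin's theorem,
\[H^{-r}(S,\omega_X)=H^0(S,H^{-r}(\omega_X))=0.\]
Let $N$ be a sheaf. Choose an affine \'etale neighbourhood $V$ of $\bar x$ and sections of $N$ over $V$ which span $N_{\bar x}$. For each smaller affine \'etale neighbourhood $V'$, they define an $x$-cover $\Lambda_{V'}^{\oplus n}\to\Lambda_V^{\oplus n}\to N$. The stalk of $H^{-r}(\DD\Lambda_{V'})$ at $\bar y$ is the finite-dimensional space $H^{-r}(V'\times_XX_{(y)},\omega_X)$. The direct limit of these spaces is $H^{-r}(S,\omega_X)=0$. So, for $V'$ small enough, the map $H^{-r}(\DD\Lambda_V)\to H^{-r}(\DD\Lambda_{V'})$ is zero at $y$.
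\end{proof}

\begin{prop}\label{two points}
Let $x$ and $y$ be points of $X$. In setting (A), assume that they lie in a common affine open subset. Then
\[e(x,y)\geq\inf\{2\delta(z)\colon z\text{ is a common generalisation of $x$ and $y$}\},\]
where the infimum of the empty set is $\infty$.
\end{prop}
\begin{proof}
By Lemma \ref{dual bound}, the sheaf $H^{-r}(\omega_X)$ vanishes at $z$ if $r<2\delta(z)$. So in setting (A) the claim follows from Lemma \ref{joins}. Consider now (B) and (L).

Suppose that there is no common generalisation, and let $j\colon U\to X$ be the complement of the irreducible components which contain $y$. Then $x$ lies in $U$, while $y$ does not lie in the closure of $U$. For any sheaf $N$, the map $j_!j^*N\to N$ is an $x$-cover, and $\DD j_!j^*N\cong Rj_*j^*\DD N$ is zero near $y$. Thus $e(x,y)=\infty$.

Otherwise, by Proposition \ref{symmetry}, we may assume that $\delta(x)\leq\delta(y)$. If $x$ lies in $\cl{y}$, then $y$ is a common generalisation and $e(x,y)\geq2\delta(y)$. If not, then $e(x,y)\geq2\delta(y)+2$ by Lemma \ref{logarithm}, and we conclude by Lemma \ref{Bertini}.
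\end{proof}

\section{Perversities inducing derived equivalences}

\subsection{A necessary and sufficient condition}\label{sub:criterion}
Let $p$ be a weak perversity, and consider the condition
\begin{equation}\label{star}
p(x)+p^*(y)+e(x,y)\geq0\quad\text{for all $x$ and $y$ in $X$.}
\end{equation}
We first use it to build objects of $\pD{p}{\geq0}$ out of covers.

\begin{lemma}\label{good cover}
Assume \eqref{star}. Let $N$ be a sheaf, $x$ a point and $m\geq p(x)$ an integer. Then there is an $x$-cover $u\colon N'\to N$ such that $u[-m]$ factors through the truncation morphism $N'[-m]\to\pt{p}{\geq0}(N'[-m])$.
\end{lemma}
\begin{proof}
Write $E(N)=\DD(N[-m])$, so that $H^i(E(N))=H^{i+m}(\DD N)$. By Lemma \ref{dual bound}, there is an interval $[a,b]$ which contains the cohomology of $E(N)$ for every sheaf $N$.

Fix $i$ in $[a,b]$. If $y$ is a point with $p^*(y)<i$, then
\[-i-m<-p^*(y)-p(x)\leq e(x,y).\]
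Hence there is an $x$-cover $N_y\to N$ such that $H^i(E(N))\to H^i(E(N_y))$ is zero at $y$. The points at which this map is zero form a constructible set. By Lemma \ref{compact}, applied to $p^*$, finitely many of these sets cover $\{p^*<i\}$. Take the fibre product of the corresponding covers, for all $i$ in $[a,b]$. We obtain an $x$-cover $N_1\to N$ such that, for each $i$, the image $I$ of $H^i(E(N))\to H^i(E(N_1))$ vanishes on $\{p^*<i\}$. This says that $I[-i]$ lies in $\pD{p^*}{\leq0}$.

Repeating the construction gives a chain of $x$-covers $N_k\to\cdots\to N_1\to N$ with $k=b-a+1$. Put $N'=N_k$. By Lemma \ref{ghost}, for the standard $t$-structure and $G=\pt{p^*}{\geq1}E(N')$, the composite $E(N)\to E(N')\to G$ is zero. So $E(N)\to E(N')$ factors through $\pt{p^*}{\leq0}E(N')\to E(N')$. Applying $\DD$ gives the assertion.
\end{proof}

We now remove, one degree at a time, the cohomology which prevents a complex from lying in $\pD{p}{\leq-1}$. Call a complex $F$ \textbf{$m$-reduced} if $H^i(F)$ vanishes at $y$ whenever $i>m$ and $i\geq p(y)$.

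\begin{lemma}\label{descent}
Assume \eqref{star}. If $F$ is $m$-reduced, then there is a triangle $M\to F\to C\to M[1]$ such that $M$ lies in $\pD{p}{\geq0}$ and $C$ is $(m-1)$-reduced.
\end{lemma}
\begin{proof}
By Theorem \ref{Nori}, there are a sheaf $N$ and a morphism $N[-m]\to F$ which is surjective on $H^m$. For each $x$ with $p(x)\leq m$, choose an $x$-cover of $N$ as in Lemma \ref{good cover}. By Lemma \ref{compact}, a finite direct sum $N'\to N$ of these covers is surjective at every point of $\{p\leq m\}$. The composite $N'[-m]\to N[-m]\to F$ factors through $M=\pt{p}{\geq0}(N'[-m])$. Let $C$ be the cone of the resulting morphism $M\to F$.

Let $y$ be a point, and let $i\geq m$ and $i\geq p(y)$. We must show that $H^i(C)$ vanishes at $y$. Consider the exact sequence
\[H^i(M)\longrightarrow H^i(F)\longrightarrow H^i(C)\longrightarrow H^{i+1}(M).\]
The first map is surjective at $y$. For $i>m$ this is because $F$ is $m$-reduced. For $i=m$ it is because $p(y)\leq m$ and $N'\to H^m(F)$ factors through $H^m(M)$. Furthermore, $N'[-m]$ has no cohomology in degrees greater than $m$, so
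\[H^{i+1}(M)\cong H^{i+2}\bigl(\pt{p}{\leq-1}(N'[-m])\bigr).\]
This sheaf vanishes at $y$, since $i+2\geq p(y)$. Hence $H^i(C)$ vanishes at $y$.
\end{proof}

\begin{thm}\label{criterion}
A weak perversity $p$ induces a derived equivalence if and only if it satisfies \eqref{star}.
\end{thm}
\begin{proof}
Assume \eqref{star}, and let $F$ be an object of $\D(X)$. It is $m$-reduced for large $m$. On the other hand, if $m$ is less than every value of $p$, the $m$-reduced complexes are exactly the objects of $\pD{p}{\leq-1}$. Finitely many applications of Lemma \ref{descent} thus give a chain
\[F=C_0\longrightarrow C_1\longrightarrow\cdots\longrightarrow C_n\]
in which $C_n$ lies in $\pD{p}{\leq-1}$ and the fibre of each morphism lies in $\pD{p}{\geq0}$. By the octahedral axiom, the fibre of $F\to C_n$ lies in $\pD{p}{\geq0}$ as well. So $p$ induces a derived equivalence, by Proposition \ref{efface}.

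Conversely, suppose that $p$ induces a derived equivalence. Let $N$ be a sheaf, let $x$ and $y$ be points, and put $m=p(x)$. By Proposition \ref{efface}, there is a triangle $M\to N[-m]\to C\to M[1]$ with $M$ in $\pD{p}{\geq0}$ and $C$ in $\pD{p}{\leq-1}$. The sheaf $H^m(C)$ vanishes at $x$, so $H^m(M)\to N$ is surjective at $x$. By Theorem \ref{Nori}, there is then an $x$-cover $u\colon N'\to N$ which factors through $M[m]$. The map $H^{-r}(\DD u)$ factors through $H^{-r-m}(\DD M)$, and this sheaf vanishes at $y$ if $-r-m>p^*(y)$. Hence $\mathsf{E}_r(x,y)$ holds for all $r<-p(x)-p^*(y)$, which is \eqref{star}.
\end{proof}

\subsection{Derived equivalences for all perversities}

\begin{thm}\label{main}
Let $p$ be a perversity on $X$, and assume one of the following:
\begin{enumerate}
\item $p$ is dimensional;
\item we are in setting (B) or (L);
\item we are in setting (A), and any two points of $X$ lie in a common affine open subset.
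\end{enumerate}
Then $\real\colon\D^b(\Perv_p(X))\to\D(X)$ is an equivalence.
\end{thm}
\begin{proof}
By Theorem \ref{criterion}, we must show that $-p(x)-p^*(y)\leq e(x,y)$ for all $x$ and $y$.

Assume (1). If $\delta(x)\leq\delta(y)$, then $p(x)\geq p(y)$, and so $-p(x)-p^*(y)\leq-p(y)-p^*(y)=2\delta(y)$. If $\delta(x)\geq\delta(y)$, then $p^*(y)\geq p^*(x)$, and so $-p(x)-p^*(y)\leq2\delta(x)$. We conclude by Proposition \ref{symmetry}.

Assume (2) or (3). If $z$ is a common generalisation of $x$ and $y$, then $p(x)\geq p(z)$ and $p^*(y)\geq p^*(z)$. Hence $-p(x)-p^*(y)\leq2\delta(z)$, and we conclude by Proposition \ref{two points}.
\end{proof}

\begin{cor}
Under the assumptions of Theorem \ref{main}, the category $\Perv_p(X)$ is derived equivalent to the category of constructible sheaves on $X$, and $\Ext^n_{\Perv_p(X)}(A,B)\cong\Hom_{\D(X)}(A,B[n])$ for all $A$ and $B$ in $\Perv_p(X)$ and all $n\geq0$.
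\end{cor}
\begin{proof}
Apply the theorem to $p$ and to the zero perversity.
\end{proof}

On a regular scheme we can make the criterion explicit for weak perversities too.

\begin{cor}\label{regular}
Let $X$ be regular and connected, with generic point $\eta$. If a weak perversity $p$ induces a derived equivalence, then
\[p(\eta)\leq p(x)\leq p(\eta)+2\codim(x)\quad\text{for all $x$ in $X$.}\]
The converse holds in setting (A), provided that any two points of $X$ lie in a common affine open subset.
\end{cor}
\begin{proof}
Put $r=2\delta(\eta)$, so that $\omega_X$ is a lisse sheaf $L$ of rank one placed in degree $-r$. Let $u\colon N'\to\Lambda$ be an $x$-cover. Its image is a nonzero subsheaf of the constant sheaf, so $u$ is surjective at $\eta$. The kernel of $H^{-r}(\DD u)\colon L\to\mathcal{H}om(N',L)$ is then a subsheaf of $L$ which vanishes at $\eta$, and hence it is zero. So $H^{-r}(\DD u)$ is not zero at any point, and $e(x,y)\leq2\delta(\eta)$ for all $x$ and $y$. Under the additional hypothesis, Lemma \ref{joins} shows that equality holds.

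Now $p(x)+p^*(y)+2\delta(\eta)=(p(x)-p(\eta))+(p^*(y)-p^*(\eta))$. This is nonnegative for all $x$ and $y$ if and only if $p\geq p(\eta)$ and $p^*\geq p^*(\eta)$, and these are the stated inequalities. The result follows from Theorem \ref{criterion}.
\end{proof}

We do not know whether the converse in Corollary \ref{regular} also holds for smooth varieties when $\Lambda$ has characteristic zero. For curves it does, since the inequalities then say that $p$ is a perversity.

\subsection{Examples and further remarks}

\begin{ex}
Let $X$ be a smooth connected variety of dimension $n\geq1$ over an algebraically closed field, and let $y$ be a closed point. For an integer $c$, let $p$ take the value $c$ at $y$ and the value $0$ elsewhere. This is a weak perversity, and it is a perversity exactly when $0\leq c\leq2$. By Corollary \ref{regular}, it does not induce a derived equivalence if $c<0$ or $c>2n$. The case $n=1$ and $c=3$ is a constructible analogue of \cite[Example 6.19]{PV}. Unlike in that example, the $t$-structure here is defined on the category of finite objects, so that restrictability alone does not guarantee a derived equivalence for constructible sheaves. If $X$ is quasi-projective and $\Lambda=\Fbb_\ell$, then $p$ induces a derived equivalence for all $0\leq c\leq2n$.
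\end{ex}

\begin{ex}
Some separation hypothesis is needed in Theorem \ref{main}(3). Let $X$ be the affine line over an algebraically closed field with a doubled origin, and let $\Lambda=\Fbb_\ell$. Denote the two origins by $x$ and $y$. They have the same inertia group $I$. For a sheaf $N$ with geometric generic stalk $N_\eta$, the stalk of $H^{-1}(\DD N)$ at $y$ is dual to the cokernel of $N_y\to N_\eta^I$. Let $N$ be the extension by zero of the constant sheaf on $X\setminus\{y\}$, for which this cokernel is $\Lambda$. If $N'\to N$ is an $x$-cover, a germ of $N'$ at $x$ lifting $1$ gives an element of $(N'_\eta)^I$ lifting $1$. So $\mathsf{E}_1(x,y)$ fails, and $e(x,y)\leq1$. The perversity which is $2$ at $y$ and $0$ elsewhere has $p(x)+p^*(y)=-2$. By Theorem \ref{criterion}, it does not induce a derived equivalence.
\end{ex}

\begin{rmk}
Theorem \ref{criterion} and Theorem \ref{main}(1) do not depend on Subsection \ref{sub:geometry}. Their proofs use only the formal properties listed in Subsection \ref{settings}, including Theorem \ref{Nori}, and so they apply to any sheaf theory which has these properties. For mixed Hodge modules, the analogue of Theorem \ref{Nori} is proved in \cite{Tub}.
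\end{rmk}

\begin{rmk}
The method also accounts for the result from which we started. Let $R$ be a commutative noetherian ring with a dualising complex $\omega$ of finite injective dimension, and let $\delta$ be the associated dimension function. Replace $\D(X)$ by $\D^b(\mathsf{mod}(R))$ and $2\delta$ by $\delta$. Then Lemma \ref{dual bound} and Theorem \ref{Nori} hold, and perversities become the intermediate sp-filtrations satisfying the weak Cousin condition, which define $t$-structures by \cite{AJS}. Lemma \ref{joins} is now elementary. If $H^{-r}(\omega)$ vanishes at every prime contained in both $x$ and $y$, then some element of $R\setminus x$ annihilates $H^{-r}(\omega)_y$, and multiplication by that element on a free cover gives the required $x$-cover. The arguments of Subsection \ref{sub:criterion} then yield the bounded form of \cite[Theorem 6.16]{PV} for such rings, without passing through HRS-tilts.
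\end{rmk}

\end{document}
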